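\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\et}{{\mathrm{et}}}
\newcommand{\sA}{{}^+\!A}
\newcommand{\oo}{\otimes}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
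\theoremstyle{remark}
\newtheorem{subremark}{Remark}[equation]
\newtheorem{notation}[equation]{Notation}

\begin{document}
\title{Relative Cartier Divisors, Base Change and Monoid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cI(A,B)$ be the group of invertible $A$-submodules of a
commutative ring $B\supset A$. We characterize the flat augmented
algebras which can replace $\Z[t,1/t]$ in the Sadhu--Weibel
decomposition of $\cI(A[t,1/t],B[t,1/t])$. This gives a formula for
$\cI(A[M],B[M])$ for every torsionfree commutative monoid $M$, and a
K\"unneth formula over algebraically closed fields. We also prove that
the contraction $L\cI(A,B)$ is always free abelian, answering a
question of Sadhu and Weibel.
\end{abstract}

\keywords{Invertible modules, contracted functor, monoid algebra, seminormality}
\subjclass{13B02, 13F45, 14C22, 20M25}

\maketitle

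\section{Introduction}

The relative Cartier divisors of a commutative ring extension
$A\subset B$ are the invertible $A$-submodules of $B$. They form a
group $\cI(A,B)$, introduced by Roberts and Singh \cite{rs}.
Sadhu and Weibel \cite{sw} proved that $\cI$ is a contracted functor,
so that
\begin{equation}\label{eq:SW}
\cI(A[t,1/t],B[t,1/t])\cong
\cI(A,B)\oplus N\cI(A,B)^2\oplus L\cI(A,B),
\end{equation}
and that $L\cI(A,B)=H^0_\et(\Spec A,f_*\Z/\Z)$, where $f$ is
$\Spec B\to\Spec A$. In this paper we determine which algebras can
take the place of $\Z[t,1/t]$.

Fix a ring $k$, a flat $k$-algebra $R$ with an augmentation
$\epsilon:R\to k$, and a subgroup $G$ of the units $U(R)$ with
$\epsilon(G)=1$. Write $D_R$ for $D\oo_kR$. Given an extension
$A\subset B$ of $k$-algebras, let $\sA$ be the seminormalization of $A$
in $B$, and let $N_R\cI(A,B)$ be the kernel of
$\epsilon_*:\cI(A_R,(\sA)_R)\to\cI(A,\sA)$. This group vanishes when
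$A$ is seminormal in $B$. There is a natural map
(Definition \ref{def:theta})
\[
\theta:\cI(A,B)\oplus N_R\cI(A,B)\oplus\bigl(L\cI(A,B)\oo G\bigr)
\longrightarrow\cI(A_R,B_R).
\]

\begin{theorem}\label{intro:main}
The map $\theta$ is an isomorphism for every extension $A\subset B$ of
$k$-algebras if and only if the following two conditions hold.
\begin{enumerate}
\item[(U)] For every field $K$ over $k$, the map
$K^\times\times G\to U(K_R)$ is bijective.
\item[(P)] For every field $K$ over $k$ and every $k$-subalgebra
$V\subset K$ which is a valuation ring, $\Pic(V_R)\to\Pic(K_R)$ is
injective.
\end{enumerate}
\end{theorem}

In (P), $V$ may be a field, and $K$ need not be its field of fractions.
The proof is given in Section \ref{sec:main}; it applies to arbitrary
extensions, with no finiteness assumption.

Our first application is to monoid algebras. A commutative monoid $M$
is {\it torsionfree} if $x^n=y^n$ with $n\ge1$ implies $x=y$; we do not
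assume cancellation. For an idempotent $e$ of $M$, let $G_e$ be the
group of units of the monoid $eM$. The elements which are not
idempotent fall into {\it rays} $\rho$, two elements lying on the same
ray when they have a common power. Put $M_\rho=\{1\}\cup\rho$, and let
$N_\rho\cI(A,B)$ be the kernel of the map
$\cI(A[M_\rho],B[M_\rho])\to\cI(A,B)$ given by $\rho\mapsto0$.
When $M_\rho\cong\N$, this is $N\cI(A,B)$.

\begin{theorem}\label{intro:monoid}
For every ring extension $A\subset B$ and every torsionfree commutative
monoid $M$, there is a natural decomposition
\[
\cI(A[M],B[M])\cong
\bigoplus_{e=e^2}\Bigl(\cI(A,B)\oplus\bigl(L\cI(A,B)\oo G_e\bigr)\Bigr)
\ \oplus\ \bigoplus_{\rho}N_\rho\cI(A,B).
\]
The terms $N_\rho\cI(A,B)$ vanish if $A$ is seminormal in $B$.
\end{theorem}

The case $M=\Z$ is \eqref{eq:SW}. The hypothesis on $M$ is sharp: the
resulting formula for seminormal extensions fails for every monoid
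which is not torsionfree (Proposition \ref{torsion}). In several
variables, the formula of \cite[1.2]{sw} involves the iterated groups
$N^i\cI$, and we can now express these in terms of $N\cI$.

\begin{corollary}\label{intro:Zn}
For every extension $A\subset B$ and all $n\ge1$,
\[
\cI(A[\Z^n],B[\Z^n])\cong\cI(A,B)\oplus L\cI(A,B)^n\oplus
\bigoplus\nolimits_v N\cI(A,B),
\]
where $v$ runs over the primitive vectors of $\Z^n$. The group
$N^n\cI(A,B)$ is the direct sum of copies of $N\cI(A,B)$ indexed by the
primitive vectors whose $n$ coordinates are all positive.
\end{corollary}

The closest earlier results concern cancellative torsionfree monoids
with no nontrivial units. For $A$ seminormal in $B$, the equality
$\cI(A[M],B[M])=\cI(A,B)$ is due to Sadhu and Singh \cite{ss} when
$M=\N$, and to Sarwar \cite{sarwar} for all such $M$. Raihan, Roberts
and Sarwar \cite{rrsa} extended it to quotients by radical ideals of
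$M$, and computed the subintegral contribution for $\Q$-algebras when
$M$ is finitely generated. (The last two papers also treat extensions
of monoids, which we do not.) The idea of indexing nil terms by rays
comes from the work of Davis \cite{davis} and Haesemeyer--Weibel
\cite{hw} in $K$-theory.

Our second application is a K\"unneth formula.

\begin{corollary}\label{intro:kunneth}
Let $k$ be an algebraically closed field and $R$ a reduced, connected,
augmented $k$-algebra. For every extension $A\subset B$ of $k$-algebras,
\[
\cI(A_R,B_R)\cong\cI(A,B)\oplus N_R\cI(A,B)\oplus
\bigl(L\cI(A,B)\oo U(R)/k^\times\bigr).
\]
\end{corollary}

This is a relative analogue of Geisser's description \cite{geisser} of
the unipotent and toric parts of a Picard scheme; for Picard groups of
products over a normal base, see \cite{ga}. In characteristic~$0$, the
Roberts--Singh isomorphism \cite{rs,rrs} identifies $N_R\cI(A,B)$ with
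$(\sA/A)\oo_k\ker\epsilon$. We do not obtain a closed formula for
$N_R\cI$ in other characteristics.

We also settle the structure of the remaining term. The group
$L\cI(A,B)$ is known to be torsionfree, and to be free when $A$ is
hensel local, a 1-dimensional domain, or pseudo-geometric of finite
dimension; see \cite[3.6, 3.7, 3.7.1, 5.6.1]{sw}. Question 3.8 of
\cite{sw} asks whether it is always free.

\begin{theorem}\label{intro:free}
For every ring extension $A\subset B$, the abelian group $L\cI(A,B)$ is
free. It is the group of locally constant $\Z$-valued cocycles on
$\Spec(C\oo_AC)$, where $C$ is the integral closure of $A$ in $B$.
\end{theorem}

It follows that $L\Pic(A)$ is free for every noetherian ring $A$
(Corollary \ref{LPic-free}), although it can be $\Q$ for other rings
(Example \ref{solenoid}).

\medskip
Section \ref{sec:prelim} collects the known facts we use and defines
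$\theta$. Theorem \ref{intro:free} is proved in Section \ref{sec:free}.
In Section \ref{sec:test} we introduce the extensions used to detect
relative Cartier divisors, and in Section \ref{sec:main} we prove
Theorem \ref{intro:main}. Sections \ref{sec:monoid} and \ref{sec:field}
contain the two applications.

\section{Relative Cartier divisors}\label{sec:prelim}

Rings and monoids are commutative. A morphism of extensions
$\phi:(A,B)\to(A',B')$ is a ring map $B\to B'$ with $\phi(A)\subset A'$;
it acts on $\cI$ by $\phi_*I=\phi(I)A'$. For a ring $D$ and an abelian
group $G$, we write $H^0(D,G)=H^0(D,\Z)\oo G$ for the group of locally
constant functions $\Spec D\to G$. The residue field at $\fp$ is
$\kappa(\fp)$. References to \cite{sw} and \cite{vs} follow the
numbering of the arXiv versions.

By \cite[2.4]{rs} and \cite[3.4]{sw}, there are natural exact sequences
\begin{gather}
1\to U(A)\to U(B)\to\cI(A,B)\to\Pic A\to\Pic B,\label{seq:UP}\\
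H^0(A,\Z)\to H^0(B,\Z)\to L\cI(A,B)\to L\Pic A\to L\Pic B.\label{seq:L}
\end{gather}
The group $L\Pic A$ is torsionfree, and vanishes for finite products of
normal domains \cite{wei}. We will often use the following observation:
if $I\in\cI(A,B)$ and both $I$ and $I^{-1}$ lie in an intermediate ring
$A'$, then $I$ belongs to the subgroup $\cI(A,A')$. Taking $A'=A$ gives
a criterion for $I$ to be trivial.

Following Swan \cite[\S2]{swan}, an integral extension is
{\it subintegral} if it induces a bijection on spectra and isomorphisms
on residue fields. The largest subintegral extension of $A$ in $B$ is
$\sA$. It is seminormal in $B$, meaning that $b^2,b^3\in\sA$ implies
$b\in\sA$. It is also the filtered union of the subrings reached from
$A$ by finitely many {\it elementary} steps $D\subset D[b]$, with
$b^2,b^3\in D$. Hence $\sA$ is functorial, and subintegrality is
preserved by flat base change.

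\begin{lemma}\label{known}
Let $A\subset B$ be a ring extension.
\begin{enumerate}[(a)]
\item $\cI$ and $L\cI$ commute with filtered unions of extensions.
\item If $\fa\subset A$ is an ideal of $B$, then $\cI$ and $L\cI$ are
unchanged on replacing $(A,B)$ by $(A/\fa,B/\fa)$.
\item If $A\subset A'\subset B$ with $A'$ subintegral over $A$, then
$L\cI(A,A')=0$, $L\cI(A,B)\cong L\cI(A',B)$, and there is an exact
sequence
\[
1\to\cI(A,A')\to\cI(A,B)\to\cI(A',B)\to1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[4.5]{sw}, and (b) is \cite[2.6]{rs} and
\cite[4.4]{sw}. The sequence in (c) is exact by \cite[3.1]{vs}. The
assertions about $L\cI$ follow from \cite[6.6]{sw}, since $A$ and $A'$
have the same seminormalization in $B$.
\end{proof}

Write $f:X\to S$ for $\Spec B\to\Spec A$. By \cite[5.1, 5.4]{sw},
\[
\cI(A,B)=H^0_\et(S,f_*\cO_X^\times/\cO_S^\times),\qquad
L\cI(A,B)=H^0_\et(S,f_*\Z/\Z).
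\]
A unit $u$ of $A$ defines a map of sheaves $f_*\Z\to f_*\cO_X^\times$,
$n\mapsto u^n$, which takes $\Z$ into $\cO_S^\times$. Passing to
quotients, we get a homomorphism $\lambda\mapsto u^\lambda$ from
$L\cI(A,B)$ to $\cI(A,B)$. The expression $u^\lambda$ is bilinear and
natural in the extension. For $u=t$, this construction gives the
splitting of \cite[5.12]{sw}.

\begin{definition}\label{def:theta}
Let $k$, $R$ and $G$ be as in the Introduction, and let $A\subset B$ be
an extension of $k$-algebras. Since $R$ is flat, $A_R\subset B_R$ is an
extension. The map $\theta$ is $I\mapsto IA_R$ on $\cI(A,B)$, the
inclusion on $N_R\cI(A,B)$, and $\lambda\oo g\mapsto g^\lambda$ on
$L\cI(A,B)\oo G$. In the last formula, $g$ and $\lambda$ stand for their
images in $U(A_R)$ and $L\cI(A_R,B_R)$.
\end{definition}

\section{The freeness of $L\cI(A,B)$}\label{sec:free}

In this section we describe $L\cI(A,B)$ by descent along the integral
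closure.

\begin{definition}
Given an extension $A\subset C$ and an abelian group $G$, we write
$Z^1(C/A,G)$ for the group of all $c\in H^0(C\oo_AC,G)$ satisfying
\[
c(x,z)=c(x,y)+c(y,z)
\]
on $\Spec(C\oo_AC\oo_AC)$, where $x,y,z$ denote the three projections
to $\Spec C$. We call these functions {\it cocycles}.
\end{definition}

A cocycle vanishes on the diagonal. If $G$ is torsionfree, hence flat
over $\Z$, then $Z^1(C/A,G)=Z^1(C/A,\Z)\oo G$.

\begin{theorem}\label{thm:free}
Let $C$ be the integral closure of $A$ in $B$. There are natural
isomorphisms
\[
L\cI(A,B)\cong L\cI(A,C)\cong Z^1(C/A,\Z),
\]
taking the class of $n\in H^0(C,\Z)$ to the cocycle $n(x)-n(y)$.
Moreover, $L\cI(A,B)$ is a free abelian group.
\end{theorem}

\begin{proof}
Let $C^{(i)}$ be the $i$-fold tensor power of $C$ over $A$, and let
$h^i:\Spec C^{(i)}\to S=\Spec A$ be the structure map. If $A'$ is \'etale
over $A$, then $C\oo_AA'$ is the integral closure of $A'$ in $B\oo_AA'$
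\cite[Tag 03GE]{stacks}, so these two rings have the same idempotents.
Thus $h^1_*\Z=f_*\Z$, which gives the first isomorphism.

We claim that the \v Cech complex of \'etale sheaves
\[
0\to\Z\to h^1_*\Z\to h^2_*\Z\to h^3_*\Z
\]
is exact. Fix a prime $\fp$ of $A$, an algebraic closure $\Omega$ of
$\kappa(\fp)$, and the corresponding strict henselization $A^{sh}$.
The stalk of $h^i_*\Z$ is $H^0(C^{(i)}\oo_AA^{sh},\Z)$. Since
$C^{(i)}\oo_AA^{sh}$ is integral over a hensel local ring, it has the
same idempotents as its closed fiber \cite[Tag 09XI]{stacks}. A purely
inseparable extension of the ground field does not change these. So if
$Y=\Spec(C\oo_A\Omega)$, the complex of stalks is
\[
0\to\Z\to H^0(Y,\Z)\to H^0(Y\times_\Omega Y,\Z)\to
H^0(Y\times_\Omega Y\times_\Omega Y,\Z).
\]
By lying over, $Y$ has an $\Omega$-point $y_0$. If $n(x)-n(y)=0$, then
$n$ is the constant $n(y_0)$. If $c$ is a cocycle, then
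$c(x,y)=c(x,y_0)-c(y,y_0)$. This proves the claim.

Hence $h^1_*\Z/\Z$ is the kernel of $h^2_*\Z\to h^3_*\Z$, and taking
global sections gives the second isomorphism. In particular,
$L\cI(A,B)$ is a subgroup of $H^0(C\oo_AC,\Z)$. By the theorem of
N\"obeling \cite{nob}, in the form given by Bergman \cite{berg}, a
torsionfree commutative ring generated by idempotents has a free
additive group. This applies to $H^0(C\oo_AC,\Z)$, and subgroups of free
abelian groups are free.
\end{proof}

\begin{subremark}
If $f:X\to S$ is a faithful affine map, as in \cite[3.9]{sw}, and $S$ is
quasi-compact, then $L\cI(f)$ is free: by the sheaf property it embeds
in a finite product of groups $L\cI(A,B)$. Quasi-compactness is needed,
since a countable disjoint union of the extensions $K\subset K\times K$,
with $K$ a field, has $L\cI=\prod_1^\infty\Z$.
\end{subremark}

\begin{corollary}\label{LPic-free}
If $A$ has finitely many minimal primes, then $L\Pic(A)$ is a free
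abelian group.
\end{corollary}

\begin{proof}
We may assume that $A$ is reduced. It then embeds in a finite product
$B$ of fields. By \eqref{seq:L}, $L\Pic(A)$ is the quotient of the free
group $L\cI(A,B)$ by a finitely generated subgroup, which lies in a
direct summand of finite rank. So $L\Pic(A)$ is the sum of a free group
and a finitely generated group. Being torsionfree, it is free.
\end{proof}

\begin{example}\label{solenoid}
Some hypothesis is needed in Corollary \ref{LPic-free}. Let $K$ be a
field and $B_n=\prod_{i\in\Z/n}K[x]$. The subring
$A_n=\{(g_i):g_i(1)=g_{i+1}(0)\}$ is the coordinate ring of a polygon of
$n$ lines. Applying Lemma \ref{known}(b) to $x(x-1)B_n$ gives
$L\cI(A_n,B_n)=\Z^n$, with one factor for each vertex. The image of
$H^0(B_n,\Z)$ consists of the vectors with sum zero, so by
\eqref{seq:L} the sum identifies $L\Pic(A_n)$ with $\Z$. Periodic
repetition embeds $A_n$ in $A_{mn}$, and induces multiplication by $m$
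on $L\Pic$. Thus $A=\bigcup A_{n!}$ has $L\Pic(A)\cong\Q$.
\end{example}

\section{Test extensions}\label{sec:test}

Throughout this section and the next, $k\ne0$, $R$ and $G$ are as in the
Introduction, and all extensions are extensions of $k$-algebras.

\begin{definition}
A {\it test extension of type I} is an inclusion $V\subset K$ of a
valuation ring (possibly a field) in a field. A {\it test extension of
type II} is the diagonal $K\subset K\times K$, where $K$ is a field.
\end{definition}

For $R=k$, the next lemma is the classical description of the integral
closure by valuations, and of the seminormalization by fibers
(cf.\ \cite[\S2]{swan}). The point is that it survives tensoring with
any flat module.

\begin{lemma}\label{detect}
Let $C$ be the integral closure of $A$ in $B$, and let $x\in B_R$.
\begin{enumerate}[(a)]
\item If $x\notin C_R$, there is a morphism $\phi:(A,B)\to(A',B')$ to a
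test extension of type I with $\phi(x)\notin A'_R$.
\item If $B=C$ and $x\notin(\sA)_R$, there is a morphism
$\phi:(A,B)\to(A',B')$ to a test extension of type I or II with
$\phi(x)\notin A'_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the $k$-module structure of $R$ is involved. We begin with $R=k$.

(a) Let $D\subset B[1/x]$ be generated by $1/x$ and the image of $A$.
Since $x$ is not integral over $A$, the element $1/x$ lies in a maximal
ideal $\fm$ of $D$. A minimal prime $\fp\subset\fm$ of $D$ is the
contraction of a prime $\fq$ of $B[1/x]$. Choose a valuation ring $V$ of
$K=\kappa(\fq)$ dominating $(D/\fp)_\fm$. Then $A$ maps into $V$, and $x$
does not.

(b) The integral extension $A\subset A[x]$ is not subintegral, and
every prime of $A[x]$ lifts to $B$. Suppose that some prime of $A[x]$,
lying over $\fp\subset A$, has residue field larger than $\kappa(\fp)$.
Lift it to a prime $\fq$ of $B$, and use the extension
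$\kappa(\fp)\subset\kappa(\fq)$. Otherwise, two distinct primes of $A[x]$
lie over one prime $\fp$ of $A$. Lifting them gives two $A$-algebra maps
$\phi_1,\phi_2$ from $B$ to an algebraic closure $K$ of $\kappa(\fp)$,
with $\phi_1(x)\ne\phi_2(x)$. Use $(\phi_1,\phi_2):B\to K\times K$.

If $R$ is a free module of finite rank, we apply this to a coordinate
of $x$. In general, Lazard's theorem \cite[Tag 058G]{stacks} shows that
$R$ is a directed colimit of free modules $P_i$ of finite rank. We may
assume that $x$ comes from a compatible family $x_i\in B\oo_kP_i$. Each
$x_j$ satisfies the hypothesis of (a), respectively (b). So there are
morphisms $\phi_j:(A,B)\to(A_j,B_j)$ to test extensions of the required
types with $\phi_j(x_j)\notin A_j\oo_kP_j$. It follows that
$\phi_j(x_i)\notin A_j\oo_kP_i$ whenever $j\ge i$.

Choose an ultrafilter on the index set containing every set
$\{j:j\ge i\}$, and let $\phi:(A,B)\to(A',B')$ be the induced map to the
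ultraproduct of the $(A_j,B_j)$. Each type of test extension is closed
under ultraproducts, so $A'\subset B'$ is a test extension of a required
type. Since $P_i$ is free of finite rank, $\phi(x_i)\notin A'\oo_kP_i$
for every $i$. Hence $\phi(x)$ is nonzero in
$(B'/A')\oo_kR=\varinjlim\,(B'/A')\oo_kP_i$.
\end{proof}

Now assume (U), and let $D$ be a $k$-algebra. The image of a unit
$u\in U(D_R)$ in $\kappa(\fp)_R$ equals $\epsilon(u)g$ for a unique
$g\in G$. We set $(\deg u)(\fp)=g$. This function on $\Spec D$ is
multiplicative in $u$ and natural in $D$.

\begin{lemma}\label{degree}
If {\rm(U)} holds, then $G$ is torsionfree, and $\deg u$ is locally
constant for every $u\in U(D_R)$.
\end{lemma}

\begin{proof}
Suppose that $g^n=1$ with $n\ge1$. Let $K$ be a field over $k$ and $s$
an indeterminate. Then $s-g$ divides $s^n-1$, so it is a unit of
$K(s)_R$. By (U), $s-g=(s-1)g'$ for some $g'\in G$. Comparing
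coefficients gives $1=g'=g$ in $K_R$, so $g=1$ by (U).

Suppose that $(\deg u)(\fp)=g$. As $R$ is flat, $u-\epsilon(u)g$ lies in
$\fp\oo_kR$, and hence in $\fa\oo_kR$ for a finitely generated ideal
$\fa\subset\fp$. So $\deg u$ is constant on the closed constructible set
$\Spec(D/\fa)$, which contains $\fp$. Since the constructible topology
is compact, finitely many such sets cover $\Spec D$. Thus $\deg u$ has
finitely many fibers, all of them closed.
\end{proof}

\section{Main Theorem}\label{sec:main}

We now prove Theorem \ref{intro:main}, in the following form.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(1)]
\item $\theta$ is an isomorphism for every extension of $k$-algebras.
\item $\theta$ is an isomorphism for every test extension.
\item Conditions {\rm(U)} and {\rm(P)} hold.
\end{enumerate}
\end{theorem}

\begin{notation}
We write $\tI(A,B)$ for the kernel of
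$\epsilon_*:\cI(A_R,B_R)\to\cI(A,B)$. Thus
$\cI(A_R,B_R)=\cI(A,B)\oplus\tI(A,B)$ and $N_R\cI(A,B)=\tI(A,\sA)$.
Since $\epsilon_*(g^\lambda)=1^\lambda$ is trivial, $\theta$ is an
isomorphism exactly when it induces an isomorphism
\[
N_R\cI(A,B)\oplus\bigl(L\cI(A,B)\oo G\bigr)\to\tI(A,B).
\]
\end{notation}

\begin{lemma}\label{2=3}
Conditions {\rm(2)} and {\rm(3)} are equivalent. When they hold,
$\tI(V,K)$ is trivial for every test extension of type I, and every
element of $\tI(K,K\times K)$ is $(g,1)K_R$ for a unique $g\in G$.
\end{lemma}

\begin{proof}
Test extensions are seminormal, so $N_R\cI$ vanishes on them.

For any ring $D$, \eqref{seq:UP} shows that $u\mapsto(u,1)D$ is an
isomorphism $U(D)\cong\cI(D,D\times D)$. By \eqref{seq:L},
$L\cI(K,K\times K)=\Z$, generated by the class of the function $(1,0)$.
So for type II, $\theta$ is the map $K^\times\times G\to U(K_R)$ of (U).

For type I, \eqref{seq:UP} and \eqref{seq:L} give
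$\cI(V,K)=K^\times/V^\times$ and $L\cI(V,K)=0$. So $\theta$ is an
isomorphism if and only if every $I\in\cI(V_R,K_R)$ has the form $cV_R$
with $c\in K^\times$. On the other hand, by \eqref{seq:UP}, (P) says that
every such $I$ has the form $uV_R$ with $u\in U(K_R)$. These statements
are equivalent when (U) holds, because $G$ consists of units of $V_R$.
\end{proof}

\begin{lemma}\label{to-C}
Assume {\rm(U)} and {\rm(P)}. If $C$ is the integral closure of $A$ in
$B$, then $\tI(A,B)=\tI(A,C)$.
\end{lemma}

\begin{proof}
Let $I\in\tI(A,B)$. For every morphism $\phi$ to a test extension
$V\subset K$ of type I, we have $\phi(I)\subset\phi_*I=V_R$ by Lemma
\ref{2=3}. Hence $I\subset C_R$ by Lemma \ref{detect}(a). The same is
true of $I^{-1}$, so $I$ belongs to $\cI(A_R,C_R)$, and hence to
$\tI(A,C)$.
\end{proof}

The projection onto $L\cI\oo G$ will be the degree of the usual descent
cocycle. Let $A\subset B$ be an integral extension and
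$I\in\cI(A_R,B_R)$. Locally on $\Spec A_R$, the module $I$ is generated
by a unit $b$ of $B_R$, and $b\oo b^{-1}$ does not depend on the choice
of $b$. These elements glue to a unit $u(I)$ of
$B_R\oo_{A_R}B_R=(B\oo_AB)_R$. It is multiplicative in $I$ and natural
in the extension, and it satisfies the cocycle identity
$u_{13}=u_{12}u_{23}$. When (U) holds, Lemma \ref{degree} and Theorem
\ref{thm:free} therefore give a natural homomorphism
\[
\delta:\tI(A,B)\to Z^1(B/A,G)\cong L\cI(A,B)\oo G,\qquad
\delta(I)=\deg u(I).
\]

\begin{proposition}\label{split}
Assume {\rm(U)} and {\rm(P)}, and let $A\subset B$ be integral. Then
$\delta(g^\lambda)=\lambda\oo g$ for all $g\in G$ and
$\lambda\in L\cI(A,B)$, and the kernel of $\delta$ is $N_R\cI(A,B)$.
\end{proposition}

\begin{proof}
The first assertion is an equality of functions on $\Spec(B\oo_AB)$, so
we may check it after a faithfully flat \'etale extension of $A$. We may
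thus assume that $\lambda$ is the class of some $n\in H^0(B,\Z)$. Then
$g^\lambda=g^nA_R$, and the degree of $g^n\oo g^{-n}$ is the function
$g^{n(x)-n(y)}$. This is $\lambda\oo g$.

Since $A\subset\sA$ is subintegral, every point of
$\Spec(\sA\oo_A\sA)$ lies on the diagonal, and $Z^1(\sA/A,G)$ is trivial.
By naturality, $\delta$ vanishes on $\tI(A,\sA)=N_R\cI(A,B)$.

Conversely, suppose that $\delta(I)$ is trivial, and let $\phi$ be a
morphism from $(A,B)$ to a test extension. We claim that $\phi_*I$ is
trivial. For type I, this is part of Lemma \ref{2=3}. For type II, that
lemma gives $\phi_*I=(g,1)K_R$ with $g\in G$. The two projections
$K\times K\to K$ define a point of
$\Spec\bigl((K\times K)\oo_K(K\times K)\bigr)$ at which
$\delta(\phi_*I)$ has the value $g$. But $\delta(\phi_*I)$ is the pullback
of $\delta(I)$, so $g=1$. This proves the claim. Lemma \ref{detect}(b)
now gives $I\subset(\sA)_R$. The same applies to $I^{-1}$, so
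$I\in\tI(A,\sA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{2=3}, it remains to show that (3) implies (1). Replacing
$B$ by the integral closure of $A$ in $B$ does not change $\sA$; it does
not change $L\cI(A,B)$, by Theorem \ref{thm:free}; and it does not change
$\tI(A,B)$, by Lemma \ref{to-C}. So we may assume that $B$ is integral
over $A$. By Proposition \ref{split}, the sequence
\[
1\to N_R\cI(A,B)\to\tI(A,B)\xrightarrow{\ \delta\ }L\cI(A,B)\oo G\to1
\]
is then exact, and is split by $\lambda\oo g\mapsto g^\lambda$.
\end{proof}

\begin{corollary}\label{schemes}
Assume {\rm(U)} and {\rm(P)}. If $f:X\to S$ is a faithful affine map of
$k$-schemes, with $S$ quasi-compact and quasi-separated, then
\[
\cI(f\times\Spec R)\cong\cI(f)\oplus N_R\cI(f)\oplus\bigl(L\cI(f)\oo G\bigr).
\]
\end{corollary}

\begin{proof}
Choose a finite affine cover of $S$, and finite affine covers of the
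pairwise intersections. By the sheaf property, each term is the kernel
of a map between finite products of its values on these affine sets.
For the last term we use the flatness of $G$. Now apply Theorem
\ref{thm:main}.
\end{proof}

\begin{example}
Let $R=\Z[x_{ij}][1/\det]$ be the coordinate ring of $GL_n$, augmented
at the identity, and let $G$ be generated by $\det$. Condition (U) holds
because $\det$ is irreducible over every field. Condition (P) holds
because $V_R$ is a GCD domain, so that $\Pic(V_R)=0$. Thus
$\cI(A_R,B_R)=\cI(A,B)\oplus N_R\cI(A,B)\oplus L\cI(A,B)$ for all $n\ge1$.
\end{example}

\section{Monoid algebras}\label{sec:monoid}

In this section $k=\Z$, and monoids are written multiplicatively.

Let $M$ be torsionfree. Having a common (positive) power is an
equivalence relation on $M$, whose classes are closed under
multiplication. An idempotent $e$ is alone in its class, since
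$x^n=e=e^n$ forces $x=e$. The other classes are the rays. If $x$ lies
on a ray $\rho$, then no power of $x$ is idempotent, so the powers of
$x$ are distinct. Sending $y$ to $m/n$ when $y^n=x^m$ therefore embeds
$M_\rho$ in the additive monoid $\Q_{\ge0}$. In particular, $M_\rho$ is
cancellative and has no nontrivial units.

For an idempotent $e$, the group ring $B[G_e]$ is a subring of $eB[M]$,
and we define
\[
j_e:\cI(A[G_e],B[G_e])\to\cI(A[M],B[M]),\qquad
j_e(I)=(1-e)A[M]+IA[M].
\]
We abbreviate $\cI(A,B)\oplus(L\cI(A,B)\oo G_e)$ to $\cI_e(A,B)$. It maps
to the source of $j_e$ by $\theta$. The maps $j_e\theta$ and the
inclusions $M_\rho\subset M$ define a natural homomorphism
\[
\Theta:\bigoplus\nolimits_e\cI_e(A,B)\ \oplus\
\bigoplus\nolimits_\rho N_\rho\cI(A,B)\longrightarrow\cI(A[M],B[M]).
\]

\begin{theorem}\label{thm:monoid}
If $M$ is torsionfree, $\Theta$ is an isomorphism for every extension
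$A\subset B$.
\end{theorem}

We treat seminormal extensions first, starting with cancellative
monoids.

\begin{lemma}\label{cancel}
Let $M$ be cancellative and torsionfree, and let $A$ be seminormal in
$B$. Then $\theta$ gives an isomorphism
\[
\cI(A,B)\oplus\bigl(L\cI(A,B)\oo U(M)\bigr)\cong\cI(A[M],B[M]).
\]
The retraction $r:\Z[M]\to\Z[U(M)]$ sending nonunits of $M$ to $0$
induces an isomorphism on $\cI$.
\end{lemma}

\begin{proof}
Take $R=\Z[M]$, $\epsilon(M)=1$ and $G=U(M)$. The group completion
$\Gamma$ of $M$ is torsionfree, so it can be totally ordered. Hence every
unit of $K[\Gamma]$ is a monomial, and (U) follows.

Let $V\subset K$ be a test extension of type I. The ring $V[\Gamma]$ is a
filtered union of Laurent polynomial rings over $V$. These are GCD
domains, so $\Pic V[\Gamma]=0$. Given $I\in\cI(V[M],K[M])$, we therefore
have $IV[\Gamma]=cV[\Gamma]$ for some $c\in K^\times$. Both $c^{-1}I$ and
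its inverse lie in $K[M]\cap V[\Gamma]=V[M]$, so $I=cV[M]$. This proves
(P), and Theorem \ref{thm:main} gives the first assertion.

Applying it to $U(M)$ as well, we see that the inclusion
$U(M)\subset M$ induces an isomorphism on $\cI$. So does its left
inverse $r$.
\end{proof}

To remove cancellation, we use the standard partition of a monoid into
archimedean components; see \cite{gilmer}. Suppose that $M$ is finitely
generated. A {\it face} of $M$ is a submonoid $F$ such that $xy\in F$
implies $x,y\in F$. Each face is generated by the generators of $M$
which it contains, so there are finitely many faces. The smallest face
$F(x)$ containing $x$ consists of the divisors of powers of $x$. The set
$F^\circ=\{x:F(x)=F\}$ is a nonempty ideal of $F$. Let $\bar F$ be the
image of $F$ in its group completion, and define a ring map
$p_F:\Z[M]\to\Z[\bar F]$ by $p_F(x)=\bar x$ for $x\in F$, and $p_F(x)=0$
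for all other $x\in M$.

\begin{lemma}\label{faces}
Let $M$ be finitely generated and torsionfree, and $F$ a face of $M$.
\begin{enumerate}[(a)]
\item $\bar F$ is torsionfree, and $F^\circ\to\bar F$ is injective.
\item $\bar F$ is a group if and only if $F=F(e)$ for an idempotent $e$.
In that case $e$ is unique, and $G_e=F^\circ\cong\bar F$.
\item For every abelian group $Q$, the map $Q[M]\to\prod_FQ[\bar F]$
given by the $p_F$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x^nz=y^nz$ in $F$, then $(xz)^n=(yz)^n$, so $xz=yz$ and
$\bar x=\bar y$. Now suppose that $x,y\in F^\circ$ and $xz=yz$ with
$z\in F$. For large $n$, $z$ divides both $x^n$ and $y^n$, so
$x^{n+1}=x^ny$ and $y^{n+1}=y^nx$. Hence $x^{2n}=x^ny^n=y^{2n}$, and
$x=y$.

(b) Every element of $F(e)$ divides $e$, and $\bar e=1$, so
$\overline{F(e)}$ is a group. Conversely, if $\bar F$ is a group, choose
$x\in F^\circ$ and $y\in F$ with $\bar x\bar y=1$. By (a), $e=xy$ is an
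idempotent in $F^\circ$, and it is the only one. Since
$\overline{ez}=\bar z$ for $z\in F$, the map $F^\circ\to\bar F$ is
bijective. Thus $F^\circ$ is a group with identity $e$, so it lies in
$G_e$. Each $g\in G_e$ divides $e$ and is divisible by $e$, so
$g\in F^\circ$.

(c) Given $q=\sum q_xx\ne0$, let $F$ be minimal among the faces $F(x)$
with $q_x\ne0$. The terms of $q$ which lie in $F$ all lie in $F^\circ$,
so $p_F(q)\ne0$ by (a).
\end{proof}

\begin{proposition}\label{sn-case}
If $M$ is torsionfree and $A$ is seminormal in $B$, then every
$N_\rho\cI(A,B)$ is trivial and $\Theta$ is an isomorphism.
\end{proposition}

\begin{proof}
The first assertion is Lemma \ref{cancel} for $M_\rho$. For the second,
we may assume that $M$ is finitely generated, by Lemma \ref{known}(a).
It then has finitely many idempotents, by Lemma \ref{faces}(b). The maps
$p_e=p_{F(e)}$ induce a homomorphism
\[
p:\cI(A[M],B[M])\to\prod\nolimits_e\cI(A[G_e],B[G_e]).
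\]
The composite $(p_{e'})_*j_e$ is the identity when $e'=e$. It is trivial
unless $e\in F(e')$, that is, unless $ee'=e'$. This relation partially
orders the idempotents, so $p\Theta$ is triangular. Its diagonal entries
are the isomorphisms of Lemma \ref{cancel} for the groups $G_e$. Hence
$p\Theta$ is an isomorphism, and it suffices to prove that $p$ is
injective.

Let $I\in\ker p$. We show, by induction on faces, that every $(p_F)_*I$
is trivial. If $\bar F$ is a group, this holds by Lemma \ref{faces}(b).
Otherwise $F'=\{x\in F:\bar x\in U(\bar F)\}$ is a face of $M$ properly
contained in $F$. The composite of $p_F$ with the retraction
$r:\Z[\bar F]\to\Z[U(\bar F)]$ factors through $p_{F'}$. So $r_*(p_F)_*I$
is trivial by induction, and $(p_F)_*I$ is trivial by Lemma \ref{cancel}.

Thus each $p_F$ maps $I$ and $I^{-1}$ into $A[\bar F]$. By Lemma
\ref{faces}(c) with $Q=B/A$, both lie in $A[M]$, so $I$ is trivial.
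\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monoid}]
Suppose that $A\subset A'\subset B$, with $A'$ subintegral over $A$. By
Lemma \ref{known}(c), both the source and the target of $\Theta$ take
$(A,A')\to(A,B)\to(A',B)$ to a short exact sequence. Here we use that
$N_\rho\cI(A,B)$ is a natural direct summand of
$\cI(A[M_\rho],B[M_\rho])$. So if $\Theta$ is an isomorphism for $(A,A')$
and $(A',B)$, it is one for $(A,B)$. Taking $A'=\sA$ and using
Proposition \ref{sn-case}, we reduce to subintegral extensions. By
Lemma \ref{known}(a) and induction, we reduce further to the elementary
case $B=A[b]$, with $b^2,b^3\in A$.

Here $B=A+Ab$, and $\fc=\{a\in A:ab\in A\}$ is an ideal of $B$ containing
$b^2$. We have $B/\fc=A/\fc\oplus J$, where the ideal $J$ generated by
$b$ has square zero. By Lemma \ref{known}(b), we may assume that
$\fc=0$. Then $A[M]\to B[M]$ has a retraction, so it is injective on
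$\Pic$, and \eqref{seq:UP} gives
\[
\cI(A[M],B[M])=1+J[M]\cong J[M].
\]
In the same way $\cI(A,B)\cong J$ and $N_\rho\cI(A,B)\cong J[\rho]$,
while $L\cI(A,B)=0$. For $a\in J$, the map $j_e\theta$ sends $1+a$ to
$1+ae$. So $\Theta$ is the evident map
\[
\bigoplus\nolimits_eJe\ \oplus\ \bigoplus\nolimits_\rho J[\rho]\to J[M].
\]
It is bijective, because the idempotents and the rays partition $M$.
\end{proof}

This completes the proof of Theorem \ref{intro:monoid}. The argument of
Corollary \ref{schemes} extends it to faithful affine maps over a
quasi-compact, quasi-separated base.

\begin{proof}[Proof of Corollary \ref{intro:Zn}]
The rays of $\Z^n$ are the sets $\{v,2v,\dots\}$ with $v$ primitive, so
$M_\rho\cong\N$. This gives the first formula. For $M=\N^n$, the theorem
gives
\[
\cI(A[t_1,\dots,t_n],B[t_1,\dots,t_n])=\cI(A,B)\oplus
\bigoplus\nolimits_vN\cI(A,B),
\]
with $v$ running over the primitive vectors of $\N^n$. The endomorphism
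$t_i\mapsto0$ kills the summand indexed by $v$ if $v_i>0$, and fixes all
the other summands. The group $N^n\cI(A,B)$ is the intersection of the
kernels of these $n$ endomorphisms.
\end{proof}

\begin{example}
Let $M$ be cancellative and torsionfree, and let $\fa$ be a nonempty
proper radical ideal of $M$. Collapsing $\fa$ to a point gives a
torsionfree monoid with two idempotents, whose monoid ring is
$\Z\times R$ with $R=\Z[M]/(\fa)$. Dividing out by the summand $\cI(A,B)$
belonging to the factor $\Z$, we get
\[
\cI(A_R,B_R)\cong\cI(A,B)\oplus\bigl(L\cI(A,B)\oo U(M)\bigr)\oplus
\bigoplus\nolimits_{\rho\cap\fa=\emptyset}N_\rho\cI(A,B).
\]
For $U(M)=1$ and $A$ seminormal in $B$, this is
\cite[Theorem 1.2(c)]{rrsa}.
\end{example}

The maps $j_e\theta$ are defined for every monoid, so the following
statement makes sense. It shows that Proposition \ref{sn-case} holds
for no other monoids.

\begin{proposition}\label{torsion}
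If $M$ is not torsionfree, there is a seminormal extension $A\subset B$
for which the images of the groups $\cI_e(A,B)$ do not generate
$\cI(A[M],B[M])$.
\end{proposition}

\begin{proof}
There are a prime $p$ and elements $x\ne y$ of $M$ with $x^p=y^p$. Then
$\nu=x-y$ is a nonzero nilpotent element of $\F_p[M]$. Take
$A=K=\F_p(s)$ and $B=K\times K$, so that $\cI(A[M],B[M])=U(K[M])$. The
images of the $\cI_e(A,B)$ are generated by the units $1-e+ce$ and
$1-e+g$, with $c\in K^\times$ and $g\in G_e$.

Suppose that the unit $1+s\nu$ is a product of these. Then $1+s\nu=vw$,
where $w\in\F_p[M]$ and $v\in K[E]$ for a finite submonoid $E$ of
idempotents. The ring $\F_p[E]$ is a product of copies of $\F_p$. Choose
a primitive idempotent $\pi$ of it with $\pi\nu\ne0$. Then $\pi v=c\pi$
for some $c\in K$, so $\pi+s\pi\nu=c\pi w$. As a tensor in
$K\oo_{\F_p}\F_p[M]$, the right side has rank at most one. The left side
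has rank two, because the idempotent $\pi$ and the nilpotent $\pi\nu$
are linearly independent. This is a contradiction.
\end{proof}

\section{Algebras over a field}\label{sec:field}

Corollary \ref{intro:kunneth} follows from Theorem \ref{thm:main} and
the next result. For varieties, condition (U) is a form of Rosenlicht's
lemma on units \cite{ros}; we include a proof, since the same argument
gives (P).

\begin{proposition}\label{alg-closed}
Let $k$ be an algebraically closed field and $R$ a reduced, connected,
augmented $k$-algebra. Then {\rm(U)} and {\rm(P)} hold for the group
$G=\{u\in U(R):\epsilon(u)=1\}\cong U(R)/k^\times$.
\end{proposition}

\begin{proof}
Passing to a filtered union, we may assume that $R$ is finitely
generated. Let $V\subset K$ be a test extension of type I. It suffices
to show that $U(K_R)=K^\times U(R)$, and that every $I\in\cI(V_R,K_R)$ is
$cV_R$ for some $c\in K^\times$.

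Suppose first that $Y=\Spec R$ is a smooth curve, with smooth completion
$\bar Y$. The points at infinity are $k$-rational. For fields
$K_0\subset K$ over $k$, a divisor on $\bar Y_{K_0}$ which becomes
principal over $K$ is already principal, since it has degree zero and a
nonzero section. The divisor of a unit of $K_R$ is supported at
infinity, so it is the divisor of a unit of $R$. This gives the assertion
about units. Similarly, a divisor on $\bar Y_{K_0}$ which becomes
principal on $Y_K$ is linearly equivalent to a divisor at infinity. So
$\Pic Y_{K_0}\to\Pic Y_K$ is injective.

Now take $K_0$ to be the field of fractions of $V$, and let $\fm$ be the
maximal ideal of $V$. Call a submodule of $V_R$ {\it primitive} if it is
not contained in $\fm V_R$. Let $I\in\cI(V_R,(K_0)_R)$. As $I$ is
finitely generated, the coordinates of its elements in a $k$-basis of
$R$ generate a principal fractional ideal of $V$. So there are
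$c,c'\in K_0^\times$ such that $c^{-1}I$ and $c'^{-1}I^{-1}$ are
primitive. Their product $(cc')^{-1}V_R$ is primitive, because
$(V/\fm)_R$ is a domain. Hence $cc'\in V^\times$, and $I=cV_R$. Thus
$\Pic V_R\to\Pic Y_{K_0}$ is injective too. The assertion about
$\cI(V_R,K_R)$ now follows from \eqref{seq:UP} and the assertion about
units.

In general, $Y$ is connected, so any two points of $Y(k)$ are joined by
a chain of images of smooth connected affine curves \cite[\S6]{mum}. Let
$u\in U(K_R)$ and $I\in\cI(V_R,K_R)$. Evaluation at $y\in Y(k)$ gives
classes $u(y)\in K^\times/k^\times$ and $I(y)\in\cI(V,K)=K^\times/V^\times$.
By the case of curves, these classes do not depend on $y$. After scaling
$u$ and $I$ by elements of $K^\times$, we may assume that they are
trivial. For any $k$-vector space $Q$, the Nullstellensatz shows that an
element of $Q\oo_kR$ which vanishes at every $y\in Y(k)$ is zero. Taking
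$Q=K/k$, we see that $u$ and $u^{-1}$ lie in $R$. Taking $Q=K/V$, we see
that $I$ and $I^{-1}$ lie in $V_R$, so $I=V_R$.
\end{proof}

We close by showing that (P) does not follow from (U), even for smooth,
geometrically connected curves. In particular, Corollary
\ref{intro:kunneth} fails over imperfect fields.

\begin{example}
Let $k$ be an imperfect field of characteristic $p$, let $a\in k$ not be
a $p$th power, and let $\alpha^p=a$. Consider Russell's form \cite{rus}
of the affine line,
\[
R=k[x,y]/(y^p-x-ax^p),
\]
augmented at the origin. We have $k(\alpha)_R=k(\alpha)[z]$, with $x=z^p$
and $y=z+\alpha z^p$. So (U) holds with $G=1$. The monomials $x^iy^j$
with $j<p$ form a basis of $R$, and have leading terms
$\alpha^jz^{p(i+j)}$. These are linearly independent over $k$, so
$\dim_kR/hR=\deg_zh$ is divisible by $p$ for every nonzero $h\in R$. The
invertible ideal $(x,y)$ is therefore not principal. It becomes
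principal over $k(\alpha)$, so (P) fails, and $\theta$ is not onto for
the seminormal extension $k\subset k(\alpha)$.
\end{example}

\end{document}
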